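\documentclass[12pt]{amsart}

\usepackage{amssymb,fullpage,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\q}{{\mathfrak q}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\BU}{{\mathbb U}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt minus 0pt}
\vskip1ex

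\title{Near-derivations via formal exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Panyushev and Yakimova, a near-derivation of the Poisson algebra
$(\gS(\q),\{\ ,\,\})$ gives rise to {\bf (1)} a pencil of compatible brackets and {\bf (2)} a
Poisson-commutative subalgebra. We deduce both assertions from the product rule for a formal
exponential, by looking at lowest terms. Vinberg's induction is replaced with an elimination from
two linear equations. No groups or orbits occur in this proof, and the near-derivation need not be
locally finite-dimensional. If it is, then the same formula shows that the generic members of the
pencil are isomorphic.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

In this note, we give a short proof of the main theorem of Panyushev and Yakimova on
near-derivations of Poisson algebras~\cite[Theorem\,4.1]{PY}. We also prove, in full, the two results
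on arbitrary algebras on which that theorem rests~\cite[Theorems\,3.5,\,3.6]{PY}.

Let $\psi$ be a bilinear operation on a vector space $\ca$. An operator $D\in\gl(\ca)$ acts on the
space of all bilinear operations $\vp$ on $\ca$ by the rule
\begin{equation}\label{eq:derived}
   (\delta\vp)(x,y)=D(\vp(x,y))-\vp(Dx,y)-\vp(x,Dy).
\end{equation}
Set $\psi'=\delta\psi$ and $\BU=\langle\psi,\psi'\rangle$. One calls $D$ a {\it near-derivation\/} if
$\BU$ is $\delta$-stable. Suppose that this holds for the Poisson bracket $\psi=\{\ ,\,\}$ in the
symmetric algebra $\gS(\q)$ of a Lie algebra $\q$. The theorem asserts that

\textbullet\ \ the brackets $\{\ ,\,\}$ and $\{\ ,\,\}'$ are compatible;

\textbullet\ \ the elements $D^nz$, where $z$ is central and $n\ge0$, generate a Poisson-commutative
subalgebra.

\noindent
In~\cite{PY}, these are proved by two unrelated methods. The first uses a dense orbit of a
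$2$-dimensional group in $\BU$, and the second is an induction based on an explicit formula for
$\delta^2\psi$.

Our argument runs as follows. For an indeterminate $s$, the series $e^{sD}$ carries $\psi$ to the
operation $\psi_s=(1+\dots)\psi+(s+\dots)\psi'$. So $\psi_s$ satisfies the Jacobi identity, and the
lowest terms of this identity give compatibility. Take now a {\bf second} indeterminate $t$. If $x$
and $y$ are central for $\psi$, then $e^{sD}x$ is central for $\psi_s$ and $e^{tD}y$ is central for
$\psi_t$. Hence both $\psi_s$ and $\psi_t$ vanish on the pair $(e^{sD}x,e^{tD}y)$. Eliminating
$\psi'$, we get $\psi(e^{sD}x,e^{tD}y)=0$, which contains all the relations $\psi(D^ix,D^jy)=0$ at once.

The note is organised as follows. Section~\ref{sect:known} describes the earlier proofs and what we
borrow from them. Section~\ref{sect:near} deals with arbitrary algebras. In Section~\ref{sect:Pois},
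we deduce the main theorem and point out a proviso on the Leibniz rule that is implicit in~\cite{PY}.

{\it\bfseries Notation.} The ground field $\bbk$ has characteristic zero, and $\dim\ca$ is arbitrary.
Multilinear maps are extended to formal power series in the usual way. The {\it order\/} $\ord F$ of
a series $F$ in $s,t$ is the least total degree of its nonzero terms, and $\ord 0=\infty$. Since
$\bbk[s,t]$ is a domain, $\ord(fF)=\ord f+\ord F$ for $f\in\bbk[[s,t]]$ and $F\in\ca[[s,t]]$.

\section{Quasi-derivations, near-derivations, and pencils}\label{sect:known}

\noindent
Here we review the known approaches. None of the results quoted in this section is used in the
proofs below.

\begin{df}[\cite{Vi,PY}]
An operator $D\in\gl(\ca)$ is a {\it quasi-derivation\/} of $(\ca,\psi)$ if $\delta^2\psi=0$, and a
{\it near-derivation\/} if $\delta^2\psi=a\psi+b\psi'$ for some $a,b\in\bbk$. It is {\it locally
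finite-dimensional\/} if every $x\in\ca$ lies in a finite-dimensional $D$-stable subspace.
\end{df}

The proofs in~\cite{PY} adapt those of Vinberg for quasi-derivations~\cite{Vi}. To show that
$\psi(D^ix,D^jy)=0$, one expands $\delta^2\psi$ into six terms and argues by induction on $n=i+j$. At
each step, the vectors $(-1)^i\psi(D^ix,D^{n-i}y)$ are shown to form an arithmetic progression with
zero ends. Sharygin~\cite[Prop.\,1.1]{Sh} treats the case $\delta^2\psi=0$ by a similar induction,
solving a linear system in each degree. To get compatibility, one assumes in~\cite{PY} that $D$ is
locally finite-dimensional, forms the group generated by the scalars and the operators $\exp(sD)$,
$s\in\bbk$, and checks that the orbit of $\psi$ is dense in $\BU$. For a vector field on a Poisson
manifold, Sergyeyev~\cite[Cor.\,1]{Se} had earlier obtained compatibility by differentiating the
Jacobi identity twice. For that identity alone, his argument is as short as ours; it does not
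concern commutativity.

We use two known ideas. The first is to move $\psi$ inside $\BU$ by $\exp(sD)$, as in~\cite{PY}. The
second is that central elements of two non-proportional brackets in a pencil commute for the whole
pencil. It underlies the argument shift method~\cite{MF,Bo} and is closely related to the
Lenard--Magri scheme~\cite{Ma}, for whose version with formal series see~\cite[\S\,3.1]{DZ}. The two
ideas meet in~\cite[Theorem\,4.2]{PY}, where, for a locally finite-dimensional $D$, the algebra
generated by the $D^nz$ is identified with the one generated by the centres of the generic brackets.
Combined with the general theory of pencils, this gives another route to commutativity.

Our contribution is to run the pencil argument with two independent indeterminates. Then there is
no series to sum, no genericity to check, no separate case $s=t$, and no need to recover the
elements $D^nz$ from the values of $\exp(sD)z$. Moreover, the argument now applies to non-central
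elements and to finitely many powers of $D$, so that it replaces Vinberg's induction entirely.

\section{Near-derivations of arbitrary algebras}\label{sect:near}

\noindent
Throughout this section, $D$ is a near-derivation of $(\ca,\psi)$. Consider the formal series
\[
   \psi_s=e^{s\delta}\psi=\psi+s\psi'+\frac{s^2}{2!}\delta^2\psi+\dots
\]
All its coefficients lie in $\BU$. Therefore,
\begin{equation}\label{eq:uv}
   \psi_s=u(s)\psi+v(s)\psi',\qquad u(s)\in 1+s^2\bbk[[s]],\quad v(s)\in s+s^2\bbk[[s]].
\end{equation}

\begin{lm}\label{lm:exp}
For all $x,y\in\ca$, and hence for all $x,y\in\ca[[s,t]]$, we have
\begin{equation}\label{eq:exp}
    e^{sD}\psi(x,y)=\psi_s(e^{sD}x,e^{sD}y).
\end{equation}
\end{lm}
\begin{proof}
Eq.~\eqref{eq:derived} says that $D(\vp(x,y))=(\delta\vp)(x,y)+\vp(Dx,y)+\vp(x,Dy)$. This is the
product rule for the three factors $\vp,x,y$. By the Leibniz formula,
\[
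   \frac{D^n}{n!}\,\psi(x,y)=\sum_{i+j+k=n}\frac{\delta^k\psi}{k!}
   \Bigl(\frac{D^ix}{i!},\frac{D^jy}{j!}\Bigr),
\]
and these are the coefficients of $s^n$ on the two sides of~\eqref{eq:exp}.
\end{proof}

\begin{thm}[{\cite[Theorem\,3.5]{PY}}]\label{thm:comm}
Let $x,y\in\ca$ satisfy $\psi(D^ix,y)=\psi(x,D^iy)=0$ for $0\le i\le n$. Then $\psi(D^ix,D^jy)=0$
whenever $i+j\le n$.
\end{thm}
\begin{proof}
Set $X=e^{sD}x$ and $Y=e^{tD}y$. By~\eqref{eq:exp},
\[
   \psi_s(X,Y)=e^{sD}\psi(x,e^{(t-s)D}y),\qquad \psi_t(X,Y)=e^{tD}\psi(e^{(s-t)D}x,y),
\]
and both series have order $\ge n+1$ by the hypothesis. By~\eqref{eq:uv},
\[
   \bigl(u(s)v(t)-u(t)v(s)\bigr)\,\psi(X,Y)=v(t)\,\psi_s(X,Y)-v(s)\,\psi_t(X,Y).
\]
The right-hand side has order $\ge n+2$, while the scalar factor on the left begins with $t-s$.
Hence $\psi(X,Y)=\sum_{i,j}\frac{s^it^j}{i!\,j!}\,\psi(D^ix,D^jy)$ has order $\ge n+1$.
\end{proof}

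\begin{thm}\label{thm:ident}
Every operation in $\BU$ satisfies all the polynomial identities of $(\ca,\psi)$.
\end{thm}
\begin{proof}
In characteristic zero, it suffices to consider a multilinear identity $F(x_0,\dots,x_m)=0$. Each of
its monomials involves the operation $m$ times. So, for fixed $x_0,\dots,x_m\in\ca$, the value of $F$
for the operation $\ap\psi+\beta\psi'$ is $\sum_{j=0}^m\ap^{m-j}\beta^jc_j$, where the $c_j\in\ca$ do
not depend on $\ap,\beta$. The identity holds in $(\ca[[s]],\psi)$, and this algebra is isomorphic to
$(\ca[[s]],\psi_s)$ by~\eqref{eq:exp}. Thus,
\[
    \textstyle\sum_{j=0}^m u(s)^{m-j}v(s)^jc_j=0.
\]
If $c_j\ne0$, then the $j$-th summand has order exactly $j$. Hence all $c_j$ are zero.
\end{proof}

These two theorems are all that the main theorem requires. Theorem~\ref{thm:ident} is the assertion
on identities in~\cite[Theorem\,3.6]{PY}, freed from the finiteness assumption. The remaining part
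of that theorem is obtained by giving $s$ a numerical value. Assume, as in~\cite{PY}, that
$\dim\BU=2$, and let $\bd=\delta\vert_\BU=\left(\begin{smallmatrix}0&a\\1&b\end{smallmatrix}\right)$.
Since $\det(\ap+\beta\bd)=\ap^2+b\ap\beta-a\beta^2$, the set
\[
    \Omega=\{\ap\psi+\beta\psi'\mid \det(\ap+\beta\bd)\ne0\}
\]
is open and dense in $\BU$. The proof in~\cite{PY} sums exponential series, so we first take
$\bbk=\BC$.

\begin{thm}[{cf.~\cite[Theorem\,3.6]{PY}}]\label{thm:generic}
If $D$ is locally finite-dimensional, then $(\ca,\vp)\simeq(\ca,\psi)$ for all $\vp\in\Omega$.
Consequently, the operations in $\BU\setminus\Omega$ are degenerations of $\psi$.
\end{thm}
\begin{proof}
We have $\vp=M\psi$ with $M=\ap+\beta\bd$ invertible. Like any invertible complex matrix, $M$ has a
logarithm that is a polynomial in $M$. As $\bd^2=a+b\bd$, this logarithm equals $c+s\bd$ for some
$c,s\in\BC$. Thus $\vp=e^c\psi_s$. All the exponential series in~\eqref{eq:exp} converge absolutely
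in finite-dimensional spaces, so~\eqref{eq:exp} holds for this $s$. It shows that $e^{-c}e^{sD}$ is
an isomorphism from $(\ca,\psi)$ to $(\ca,\vp)$.
\end{proof}

\begin{rmk}\label{rmk:field}
Theorem~\ref{thm:generic} is valid over any algebraically closed $\bbk$, with the following
substitute for the exponential. Fix $s\in\bbk$ and a homomorphism $\chi:(\bbk,+)\to\bbk^\times$. For a
locally finite-dimensional operator $L$, let $E(L)$ act on the generalised $\lb$-eigenspace of $L$ by
$\chi(\lb)e^{s(L-\lb)}$, a finite sum on each vector. Then $E(L)$ is invertible, $E$ respects
intertwining maps, and $E(L_1\otimes1+1\otimes L_2)=E(L_1)\otimes E(L_2)$. By~\eqref{eq:derived}, the
evaluation $\BU\otimes\ca\otimes\ca\to\ca$ is an intertwining map, so $E(D)$ carries $\psi$ to
$E(\bd)\psi$. It remains to make $E(\bd)$ proportional to $M$. If $\bd$ has a double eigenvalue $\lb$,
take $s=\beta/(\ap+\beta\lb)$. If it has eigenvalues $\lb_1\ne\lb_2$, take $\chi$ with
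$\chi(\lb_2-\lb_1)=(\ap+\beta\lb_2)/(\ap+\beta\lb_1)$. Such a $\chi$ exists because the group
$\bbk^\times$ is divisible.
\end{rmk}

\section{Near-derivations of Poisson algebras}\label{sect:Pois}

\noindent
Let $(\ca,{\cdot},\{\ ,\,\})$ be a Poisson algebra with Poisson centre $\cz$. The case considered
in~\cite{PY} is $\ca=\gS(\q)$. Here $\bbk$ is again an arbitrary field of characteristic zero.

\begin{thm}[{cf.~\cite[Theorem\,4.1]{PY}}]\label{thm:main}
Let $D$ be any near-derivation of $(\ca,\{\ ,\,\})$.
\begin{itemize}
\item[\sf (i)] All the operations $\ap\{\ ,\,\}+\beta\{\ ,\,\}'$ are Lie brackets. Hence $\{\ ,\,\}$
and $\{\ ,\,\}'$ are compatible Poisson brackets whenever the latter obeys the Leibniz rule, and this
is so if $D$ is a derivation of $(\ca,{\cdot})$.
\item[\sf (ii)] The elements $D^nz$, where $z\in\cz$ and $n\ge0$, generate a Poisson-commutative
subalgebra of $(\ca,{\cdot})$.
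\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} Apply Theorem~\ref{thm:ident} to skew-symmetry and the Jacobi identity. The Leibniz rule
is linear in the bracket. If $D$ is a derivation of $(\ca,{\cdot})$, then so is
$\{f,-\}'=[D,\{f,-\}]-\{Df,-\}$ for every $f\in\ca$.

{\sf (ii)} Any $x,y\in\cz$ satisfy the hypothesis of Theorem~\ref{thm:comm} for all $n$. So the
generators commute pairwise, and by the Leibniz rule for $\{\ ,\,\}$ so do all polynomials in them.
\end{proof}

The Leibniz rule for $\{\ ,\,\}'$ is taken for granted in~\cite[Theorem\,4.1(i)]{PY}. It holds in all
the applications given there, since $D$ is a derivation of $(\gS(\q),{\cdot})$ in each of them. But it
does not follow from $D$ being a near-derivation, so the proviso in {\sf (i)} cannot be removed.

\begin{ex}\label{ex:Leibniz}
Let $\q$ be non-abelian, and choose $x,y\in\q$ and $\gamma\in\q^*$ with $\gamma([x,y])=1$. For
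$f\in\gS(\q)$ with linear part $f_1$, let $Df$ be the constant $\gamma(f_1)$. Then $D^2=0$ and the
image of $D$ is central. It follows that $\{f,g\}'=D\{f,g\}$ and $\delta^2\{\ ,\,\}=0$. Thus $D$ is a
locally finite-dimensional quasi-derivation, with $\dim\BU=2$. However, $\{x^2,y\}'=0$, whereas
$2x\{x,y\}'=2x$.
\end{ex}

\end{document}
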